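\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{thm}{Theorem}

\title{Rigidity and Flexibility of Symplectically Tame Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

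\begin{document}
\maketitle

\begin{abstract}
We construct a very tame set in $\C^{2n}$, $n\ge2$, which meets the image of every holomorphic symplectic map of the unit ball. This answers a question of Andrist, Huang, Kutzschebauch and Schott, and yields a continuum of exotic holomorphic symplectic forms on $\C^{2n}$ with the standard volume form. Moreover, we prove that the symplectically tame sets determine the complex structure up to conjugation and the symplectic form up to a constant, and that every infinite discrete set which projects properly to a hyperplane is symplectically tame.
\end{abstract}

\section{Introduction}

The holomorphic automorphisms of $\C^N$, $N\ge2$, can move a finite set to any other set of the same cardinality. Rosay and Rudin \cite{RR} discovered that this breaks down for infinite discrete sets. They called such a set \emph{tame} if an automorphism maps it onto $\N e_1=\{(j,0,\dots,0):j\in\N\}$, and \emph{very tame} if the automorphism can be chosen with Jacobian $1$. They found discrete sets which are not tame, and tame sets which are not very tame. Along a tame set one can prescribe finite jets of an automorphism, as shown by Buzzard and Forstneri\v{c} \cite{BF} and, with parameters, by Ugolini \cite{U}. Tameness on other manifolds is studied in \cite{AU,W2,D}.

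Next to the group $\Aut(\C^N)$ and its subgroup $\Aut_1(\C^N)$ of maps with Jacobian $1$ there is a third classical group. A holomorphic map $F$ from a domain in $\C^{2n}$ to $\C^{2n}$ is \emph{symplectic} if $F^*\omega=\omega$, where
\[\omega=\sum_{i=1}^n dz_i\wedge dz_{n+i}.\]
The symplectic automorphisms form the group $\Aut_{Sp}(\C^{2n})\subset\Aut_1(\C^{2n})$, which has the same strong approximation properties as the other two \cite{F96}. A set is \emph{symplectically tame} if an element of this group maps it onto $\N e_1$.

Andrist, Huang, Kutzschebauch and Schott \cite{AHKS} proved a parametric jet interpolation theorem along symplectically tame sets. They asked whether this class is really smaller than the class of very tame sets \cite[Question 5.8]{AHKS}. For $n=1$ the two classes coincide by definition. For $n\ge2$ the question is whether discrete sets detect a holomorphic symplectic rigidity that goes beyond the preservation of volume. We show that they do, and we measure the effect by the following analog of the Gromov width.

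\begin{defi}
Let $(X,\Omega)$ be a holomorphic symplectic manifold of dimension $2n$. For $x\in X$ let $w_X(x)$ be the supremum of all $r$ for which there is a holomorphic map $F\colon\{z\in\C^{2n}:|z|<r\}\to X$ with $F(0)=x$ and $F^*\Omega=\omega$. The \emph{width} of $X$ is $\sup_{x\in X}w_X(x)\in(0,\infty]$.
\end{defi}

The map $F$ need not be injective. Domains in $\C^{2n}$ carry the form $\omega$. The complement of a symplectically tame set has infinite width (Lemma \ref{lem:line}).

\begin{thm}\label{thm1}
Let $n\ge2$. For every $c>0$ there exists a very tame set $E\subset\C^{2n}$ whose complement has width $c$. In particular, $E$ meets the image of every holomorphic symplectic map from a ball of radius greater than $c$, so $E$ is not symplectically tame. The very tame sets fall into continuum many orbits of $\Aut_{Sp}(\C^{2n})$.
\end{thm}

This is a special case of Theorem \ref{thm:tensor}, in which $\omega$ is replaced by an arbitrary holomorphic tensor field. It implies that $\C^{2n}$ carries a continuum of mutually non-isomorphic holomorphic symplectic forms $\Omega$ with $\Omega^n=\omega^n$ (Corollary \ref{cor:exotic}).

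Our second result says that the whole geometric structure can be recovered from its tame sets.

\begin{thm}\label{thm2}
For a $\mathcal C^1$-diffeomorphism $\Psi$ of $\C^{2n}$, $n\ge1$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item A set $E$ is symplectically tame if and only if $\Psi(E)$ is.
\item There are $\Phi\in\Aut(\C^{2n})$ and $c\in\C^*$ with $\Phi^*\omega=c\,\omega$ such that $\Psi=\Phi$ or $\Psi=\overline{\Phi}$ outside a compact set.
\end{enumerate}
The same equivalence holds on $\C^N$, $N\ge2$, for very tame sets if $\Phi$ is required to have constant Jacobian, and for tame sets if $\Phi\in\Aut(\C^N)$ is arbitrary.
\end{thm}

For instance, when $n\ge2$, changing the sign of one coordinate destroys the symplectic tameness of some set. Theorem \ref{thm2} may be compared with the fact that a diffeomorphism of $\mathbb R^{2n}$ which preserves a symplectic capacity is symplectic or anti-symplectic \cite{EH}.

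The third result goes in the opposite direction. It explains why the sets of Theorem \ref{thm1} are hard to find: the usual test for very tameness \cite[Section 3]{RR} already implies symplectic tameness.

\begin{thm}\label{thm3}
Let $E\subset\C^{2n}$ be an infinite discrete set. If there is a surjective linear map $\pi\colon\C^{2n}\to\C^{2n-1}$ whose restriction to $E$ is proper, then $E$ is symplectically tame.
\end{thm}

This was known for projections onto an $n$-dimensional Lagrangian subspace along a complementary one \cite[Theorem 5.2]{AHKS}. Theorem \ref{thm3} covers, for example, all infinite discrete subsets of algebraic hypersurfaces, so the interpolation theorem of \cite{AHKS} applies to them.

The method of forcing a map to meet a discrete set by Cauchy estimates is due to Rosay and Rudin \cite[Sections 4 and 6]{RR}. We use it with summable increments of the radius, as in \cite[Section 5.1]{AHKS}. The new point is that the set and the automorphism which tames it are constructed together, in alternating layers. In one layer the set is very dense. In the next layer it has no points, which keeps it tame, but there the automorphism distorts the symplectic form so strongly that no symplectic map can cross. The non-squeezing theorem of Gaussier and Joo \cite{GJ} is not needed. The interpolation and convergence arguments of Section 2 are variants of standard ones, see \cite{F99}. Exotic structures were obtained from Fatou--Bieberbach domains by Forstneri\v{c} \cite{F17} in the contact case, and Section 6 follows his idea.

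Section 2 collects the tools, with proofs. In Section 3 we prove Theorem \ref{thm3}. Section 4 contains the main construction and the proof of Theorem \ref{thm1}, and Section 5 the proof of Theorem \ref{thm2}. In Section 6 we give examples and state an open question.

\section{Preliminaries and Notations}

Let $N\ge2$. We write $\cB_r\subset\C^N$ for the closed ball of radius $r\ge0$ about $0$, $B(a,r)$ for the open ball about $a$, and $\ell=\C e_1$. The Jacobian determinant of $F$ is $JF$. A set is \emph{discrete} if it has no limit point in $\C^N$.

Throughout, $(\G,H)$ denotes one of the pairs
\[\big(\Aut_1(\C^N),\mathrm{SL}_N(\C)\big),\qquad \big(\Aut_{Sp}(\C^{2n}),\mathrm{Sp}_{2n}(\C)\big)\ \text{ with }N=2n.\]
Thus $\G$ consists of the automorphisms whose differential lies in $H$ at every point. A set is \emph{$\G$-tame} if an element of $\G$ maps it onto $\N e_1$.

A \emph{shear pair} $(\lambda,v)$ consists of a linear form $\lambda\ne0$ and a vector $v\ne0$ with $\lambda(v)=0$. In the symplectic case we require $\lambda=\omega(\cdot,v)$. Every $\lambda\neq0$ and every $v\ne0$ belongs to a shear pair. For an entire function $f$, the \emph{shear}
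\[z\mapsto z+f(\lambda(z))v\]
lies in $\G$. We use three classical facts.

\begin{enumerate}
\item[(R)] (Runge) Let $X\subset\C$ be compact, and prescribe $1$-jets at finitely many points of the unbounded component of $\C\setminus X$. There are polynomials with these jets which vanish to second order at finitely many other given points and are arbitrarily small on a fixed neighborhood of $X$.
\item[(B)] (Brouwer) If $g$ is continuous on $\overline{B(a,r)}$ and $|g(z)-z|\le r$ there, then $g$ takes the value $a$.
\item[(H)] (Hurwitz) Let $F_k\to F$ locally uniformly, where $F_k$ is holomorphic and $F$ is locally biholomorphic. If $F(x)=p$, then $F_k$ takes the value $p$ in any given neighborhood of $x$ for large $k$. In particular, $F$ is injective if all $F_k$ are.
\end{enumerate}

\begin{lemma}\label{lem:interpol}
Let $K\subset\C^N$ be compact and convex (possibly empty), $Z\subset K$ finite and $\eta>0$. Let $(a_1,\dots,a_m)$ and $(b_1,\dots,b_m)$ be two tuples of distinct points outside $K$, and let $A_1,\dots,A_m\in H$. Then there is $S\in\G$ with $|S-\id|<\eta$ on $K$, $S=\id$ on $Z$, and
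\[S(a_j)=b_j,\qquad dS(a_j)=A_j,\qquad j=1,\dots,m.\]
\end{lemma}

\begin{proof}
Fix a finite set $Y$. The open set $U=\C^N\setminus(K\cup Y)$ is connected. Call a shear pair \emph{good} at $a\in U$ if $\lambda(a)\notin\lambda(K\cup Y)$. Good pairs exist because $K$ is convex, and goodness is an open condition on $(a,\lambda,v)$.

Given a good pair and $s,\tau\in\C$, fact (R) provides shears which send $a$ to $a+sv$ with differential $I+\tau\,v\otimes\lambda$, have the $1$-jet of the identity at the points of $Y$, and are arbitrarily close to the identity on a fixed neighborhood of $K$. We call this a \emph{move}. Every finite succession of moves is therefore realized by elements of $\G$ which are tangent to the identity on $Y$ and arbitrarily close to it near $K$.

The shear pairs form a connected complex manifold. The vectors $v$ span $\C^N$, and the endomorphisms $v\otimes\lambda$ span the Lie algebra of $H$. By the identity theorem both statements remain true for the pairs which are good at $a$. Hence moves with $\tau=0$ join $a$ to all nearby points. Since moves are reversible, they join any two points of $U$. The differentials of the moves with $s=0$ generate an open subgroup of the connected group $H$, hence all of $H$. So $a$ can be sent to any point of $U$ with any differential in $H$.

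Now move the $a_j$ one at a time, first to distinct auxiliary points different from all $a_i$ and $b_i$, and then to the $b_j$. At each step let $Y$ consist of $Z$ and the current positions of the other points.
\end{proof}

Part (a) of the next lemma is \cite[Proposition 3.1]{RR} and \cite[Lemma 3.3]{AU}. Part (b) is a standard construction of Fatou--Bieberbach maps.

\begin{lemma}\label{lem:line}
\begin{enumerate}[label=(\alph*)]
\item Every infinite discrete subset of $\ell$ is $\G$-tame.
\item Every $\G$-tame set is omitted by an injective holomorphic map $G\colon\C^N\to\C^N$ whose differential lies in $H$ at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the set be $\{a_je_1\}_{j\in\N}$. Work in the $(z_1,z_{n+1})$-plane in the symplectic case and in the $(z_1,z_2)$-plane otherwise. By Weierstrass interpolation there are three shears acting as $(a_j,0)\mapsto(a_j,j)\mapsto(j,j)\mapsto(j,0)$ for all $j$.

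(b) Let $G_0=\id$. Suppose that $G_{k-1}\in\G$ and that $p_1,\dots,p_{k-1}\in\ell$ lie outside $G_{k-1}(\cB_k)$. Choose a new point $p_k\in\ell\setminus G_{k-1}(\cB_k)$ with $|p_k|>k$. By Lemma \ref{lem:interpol} there is $S\in\G$ such that $G_k=G_{k-1}\circ S$ satisfies $|G_k-G_{k-1}|<2^{-k}$ on $\cB_k$ and $G_k^{-1}(p_j)\notin\cB_{k+1}$ for $j\le k$. The limit of the $G_k$ has differential in $H$. By (H) it is injective and omits all $p_j$. By (a), an element of $\G$ maps $\{p_j\}$ onto the given set.
\end{proof}

We shall prove tameness by the following scheme. Put $\Phi_0=\id$ and $K_0=\emptyset$.

\begin{prop}\label{prop:scheme}
Let $E\subset\C^N$ be an infinite discrete set. Suppose that for every $k\ge1$ there are a compact set $L_k$, a number $R_k\ge k$ and maps $\Phi_k',\Phi_k\in\G$ such that, with $K_k:=\Phi_k^{-1}(\cB_{R_k})$,
\begin{enumerate}[label=(T\arabic*)]
\item $K_{k-1}\cup\cB_k\subset L_k$,
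\item $|\Phi_k'-\Phi_{k-1}|<2^{-k}$ on $K_{k-1}$, \ $\Phi_k'(E\cap L_k)\subset\ell$ \ and \ $\Phi_k'(L_k)\subset\cB_{R_k-1}$,
\item $|\Phi_k-\Phi_k'|<2^{-k}$ on $L_k$ \ and \ $\Phi_k=\Phi_k'$ on $E\cap L_k$,
\item $E\cap K_k\subset L_k$.
\end{enumerate}
Then $E$ is $\G$-tame. Moreover, if these conditions hold up to the index $k-1$ and $L_k$ satisfies (T1), then $\Phi_k'$ and $R_k$ satisfying (T2) exist, and their choice involves only the points of $E\cap L_k$.
\end{prop}

\begin{proof}
The conditions give $K_{k-1}\subset L_k\subset K_k$, $\Phi_k(E\cap K_k)\subset\ell$, and $|\Phi_{k+1}-\Phi_k|<2^{-k}$ on $K_k$. Hence $\Phi_k$ converges locally uniformly to a map $\Phi$ with differential in $H$, which is injective by (H). Since $|\Phi\circ\Phi_k^{-1}-\id|\le1$ on $\cB_{R_k}$, the image of $\Phi$ contains $\cB_{R_k-1}$ by (B). Thus $\Phi\in\G$ and $\Phi(E)\subset\ell$, and Lemma \ref{lem:line}(a) applies.

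For the last assertion, apply Lemma \ref{lem:interpol} with $K=\Phi_{k-1}(K_{k-1})$, which is a ball or empty, and with $Z=\Phi_{k-1}(E\cap K_{k-1})\subset\ell$. It gives $S\in\G$ which moves the finitely many points of $\Phi_{k-1}(E\cap L_k\setminus K_{k-1})$ into $\ell\setminus K$. Put $\Phi_k'=S\circ\Phi_{k-1}$ and take $R_k$ large.
\end{proof}

\section{Sets with a proper projection: Proof of Theorem \ref{thm3}}

The argument works for both choices of $\G$. Let $E\subset\C^N$ be an infinite discrete set, and let $v_1\neq0$ be a vector such that
\begin{equation}\label{eq:proper}
E\cap(W+\C v_1)\ \text{ is finite for every compact set }W\subset\C^N.
\end{equation}
This is the hypothesis of Theorem \ref{thm3} with $\ker\pi=\C v_1$.

Choose shear pairs $(\lambda_j,v_j)$, $1\le j\le N$, such that the $\lambda_j$ are linearly independent and
\begin{equation}\label{eq:transversal}
\lambda_1(v_j)\ne0,\qquad j=2,\dots,N.
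\end{equation}
In the symplectic case, complete $v_1$ to a basis by vectors outside $\ker\lambda_1$. In the other case, complete $\lambda_1$ to a basis and take $v_j\in\ker\lambda_j\setminus\ker\lambda_1$. Consider the polydiscs
\[L(r)=\{z:|\lambda_j(z)|\le r,\ j=1,\dots,N\}.\]
The next lemma clears a compact set of the points of $E\setminus L(r)$ without letting new points in.

\begin{lemma}\label{lem:clear}
For every $r>0$, $\eta>0$ and compact $W\subset\C^N$ there is $S\in\G$ with $|S-\id|<\eta$ on $L(r)$, $S=\id$ on $E\cap L(r)$, and $E\cap S^{-1}(W)\subset L(r)$.
\end{lemma}

\begin{proof}
Choose $r'>r$ with $E\cap L(r')=E\cap L(r)$. We may assume that the $\eta$-neighborhood of $L(r)$ lies in $L(r')$. Put
\[D_1=E,\qquad D_j=E\cap\{|\lambda_1|\le r'\}\quad(j\ge2).\]
For every compact set $W'$ and every $j$, the set $D_j\cap(W'+\C v_j)$ is finite. For $j=1$ this is \eqref{eq:proper}. For $j\ge2$ it holds because $(W'+\C v_j)\cap\{|\lambda_1|\le r'\}$ is compact by \eqref{eq:transversal}.

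Starting from $W_N=W$, we define shears $S_j(z)=z+f_j(\lambda_j(z))v_j$ and compact sets $W_{j-1}=S_j^{-1}(W_j)$ for $j=N,\dots,1$ in descending order. Let $Z_j$ be the finite set $D_j\cap(W_j+\C v_j)$. By (R) we can choose the polynomial $f_j$ such that
\begin{enumerate}[label=\arabic*)]
\item $|f_j(\zeta)v_j|<\eta/N$ for $|\zeta|\le r'$,
\item $f_j(\lambda_j(e))=0$ for all $e\in Z_j\cup(E\cap L(r))$ with $|\lambda_j(e)|\le r'$,
\item $S_j(e)\notin W_j$ for all $e\in Z_j$ with $|\lambda_j(e)|>r'$.
\end{enumerate}
For 3) it suffices to prescribe large values of $f_j$ at the points $\lambda_j(e)$ in question.

If $e\in D_j\cap W_{j-1}$, then $S_j(e)\in W_j$, so $e\in Z_j$. By 3) we have $|\lambda_j(e)|\le r'$, and then $S_j(e)=e$ by 2). Thus
\begin{equation}\label{eq:step}
e\in D_j\cap W_{j-1}\quad\Longrightarrow\quad|\lambda_j(e)|\le r'\ \text{ and }\ e\in W_j.
\end{equation}

Put $S=S_N\circ\dots\circ S_1$. By 1) and 2) it is $\eta$-close to the identity on $L(r)$ and fixes $E\cap L(r)$ pointwise. Let $e\in E\cap S^{-1}(W)=D_1\cap W_0$. By \eqref{eq:step} with $j=1$, the point $e$ lies in $W_1$ and in all $D_j$. Applying \eqref{eq:step} for $j=2,\dots,N$ gives $e\in L(r')$, hence $e\in L(r)$.
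\end{proof}

We now run the scheme of Proposition \ref{prop:scheme}. At stage $k$ let $L_k$ be a polydisc $L(r)$ satisfying (T1), and choose $\Phi_k'$ and $R_k$ as in (T2). Apply Lemma \ref{lem:clear} to $W=(\Phi_k')^{-1}(\cB_{R_k})$ and put $\Phi_k=\Phi_k'\circ S$. For small $\eta$ condition (T3) holds, and (T4) holds because $K_k=S^{-1}(W)$. Hence $E$ is $\G$-tame, and Theorem \ref{thm3} is proved. \qed

\begin{cor}\label{cor:finite}
An infinite discrete set on which the coordinate $z_1$ is proper is $\G$-tame. Consequently, each of the three notions of tameness is unaffected by adding or removing finitely many points.
\end{cor}

\begin{proof}
Condition \eqref{eq:proper} holds with $v_1=e_N$. For the second claim, map the original set onto $\N e_1$ and apply the first.
\end{proof}

\section{Unavoidable tame sets: Proof of Theorem \ref{thm1}}

We begin with a version of the estimates behind \cite[Lemma 4.3]{RR}.

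\begin{lemma}\label{lem:cover}
Given $r,\delta,M,c>0$ there is a constant $C=C(r,\delta,M,c)\ge1$ with the following property. Let $0\le s\le r$, and let $\Theta$ be locally biholomorphic near $\cB_{s+\delta}$, with $\Theta(\cB_{s+\delta})\subset\cB_M$ and $|J\Theta(0)|\ge c$. Then $\|d\Theta\|\le C$ and $\|(d\Theta)^{-1}\|\le C$ on $\cB_{s+\delta/2}$, and
\[\Theta\big(B(x,\delta/2)\big)\supset B\big(\Theta(x),\delta/(2C)\big)\qquad\text{for all }x\in\cB_s.\]
\end{lemma}

\begin{proof}
By the Cauchy estimates, $\|d\Theta\|\le C_1:=4M/\delta$ on $\cB_{s+3\delta/4}$. There the function $u=\log(C_1^N/|J\Theta|)$ is nonnegative and pluriharmonic, and $u(0)\le\log(C_1^N/c)$. Harnack's inequality on complex lines through $0$ gives $u\le8(r+\delta)\delta^{-1}u(0)$ on $\cB_{s+\delta/2}$. This bounds $|J\Theta|$ from below, and hence $\|(d\Theta)^{-1}\|\le C_1^{N-1}/|J\Theta|$ from above.

Finally, lift a segment of length less than $\delta/(2C)$ from $\Theta(x)$ through $\Theta$, starting at $x$. The lift has length less than $\delta/2$. So it cannot leave $B(x,\delta/2)$, and it exists along the whole segment.
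\end{proof}

\subsection{The construction}\label{sub:construction}

A subset $T$ of a set $X$ is \emph{$\rho$-dense} in $X$ if every point of $X$ has distance less than $\rho$ from $T$. Bounded sets have finite $\rho$-dense subsets.

Put $\delta_k=2^{-k-2}$, and start with $\Phi_0=\id$, $K_0=Y_0=\emptyset$ and $r_0=0$. Stage $k\ge1$ consists of three steps.

\medskip\noindent\textbf{Step 1: a dense layer.}
Choose $r_k\ge r_{k-1}+1$ with $K_{k-1}\subset\cB_{r_k/k}$. Choose a ball $L_k=\cB_{M_k}$ whose interior contains $K_{k-1}\cup Y_{k-1}\cup\cB_k$, and put
\[\rho_k'=\frac{\delta_k}{2\,C(r_k+1,\delta_k,M_k,1/k)}.\]
Let $E_k$ be a finite $\rho_k'$-dense subset of $L_k\setminus K_{k-1}$ which contains $Y_{k-1}$.

\medskip\noindent\textbf{Step 2: test points.}
Choose $\Phi_k'$ and $R_k$ as in (T2), with $E_1\cup\dots\cup E_k$ in the role of $E\cap L_k$. Put
\[C_k=C(r_k+1,\delta_k,R_k,1/k),\qquad\rho_k=\frac{\delta_k}{2C_k},\]
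and let $T_k$ be a finite $(\rho_k/4)$-dense subset of $\cB_{R_k}\setminus\Phi_k'(L_k)$.

\medskip\noindent\textbf{Step 3: a free choice.}
Choose any $\Phi_k\in\G$ with
\begin{equation}\label{eq:free}
|\Phi_k-\Phi_k'|<\rho_k/4\ \text{ on }L_k,\qquad\Phi_k=\Phi_k'\ \text{ on }E_1\cup\dots\cup E_k.
\end{equation}
Put $K_k=\Phi_k^{-1}(\cB_{R_k})$, and choose any finite set $Y_k\subset\C^N\setminus K_k$.

\medskip
Let $E=\bigcup_kE_k$. It is essential that $r_k$, $C_k$, $\rho_k$ and $T_k$ are fixed before $\Phi_k$ is chosen. The next statement is the core of the proofs of Theorems \ref{thm1} and \ref{thm2}.

\begin{prop}\label{prop:trap}
Whatever choices are made in Step 3, the set $E$ is $\G$-tame and has the following property. Let $m\ge1$, and let $F$ be a locally biholomorphic map into $\C^N\setminus E$ such that
\begin{enumerate}[label=(\alph*)]
\item $F$ is defined on $\C^N$, or
\item $F$ is defined on $B(0,2^{1-m})$, \ $|JF(0)|\ge1$ \ and \ $F(0)\notin K_{m-1}$.
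\end{enumerate}
Then there are $k\ge m$, $t\in T_k$ and $x\in\cB_{r_k+1}$ such that $\Theta=\Phi_k\circ F$ satisfies
\[\Theta(x)=t,\qquad\|d\Theta(x)\|\le C_k,\qquad\|d\Theta(x)^{-1}\|\le C_k,\]
and the image of $\Theta$ contains $B(t,\rho_k/2)$.
\end{prop}

\begin{proof}
We have $K_{k-1}\subset L_k\subset K_k$, and the sets $E_k$ are nonempty and pairwise disjoint. Moreover $E\cap K_k=E\cap L_k=E_1\cup\dots\cup E_k$. So $E$ is infinite and discrete, and (T1)--(T4) hold. By Proposition \ref{prop:scheme}, $E$ is $\G$-tame.

Next we claim that
\begin{equation}\label{eq:net}
\operatorname{dist}(u,T_k)<\rho_k/2\qquad\text{for all }u\in\cB_{R_k}\setminus\Phi_k(L_k).
\end{equation}
This is clear if $u\notin\Phi_k'(L_k)$. Otherwise $u\in\cB_{R_k-1}$. The closed ball of radius $\rho_k/4$ about $u$ is not contained in $\Phi_k'(L_k)$, since (B) applied to $\Phi_k\circ(\Phi_k')^{-1}$ would then give $u\in\Phi_k(L_k)$. So this ball meets $\cB_{R_k}\setminus\Phi_k'(L_k)$, and \eqref{eq:net} follows.

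In case (a), increase $m$ so that $|JF(0)|\ge1/m$ and $\|dF(0)\|>1/m$, and put $s_m=r_m$. Since $K_{m-1}\subset\cB_{r_m/m}$, the Cauchy estimates show that $F(\cB_{s_m})\not\subset K_{m-1}$. In case (b) the same holds with $s_m=0$. In both cases define
\[s_{k+1}=s_k+2\delta_k,\qquad k\ge m.\]
Then $s_k\le r_k$, and $s_k$ increases to $s_m+2^{-m}$. The closed ball of this radius lies in the domain of $F$, so its image lies in $K_k$ for large $k$. Take the least $k\ge m$ with $F(\cB_{s_{k+1}})\subset K_k$. Then
\[F(\cB_{s_k})\not\subset K_{k-1},\qquad F(\cB_{s_k+2\delta_k})\subset K_k.\]

Suppose that $F(\cB_{s_k+\delta_k})\subset L_k$. By Lemma \ref{lem:cover} with $s=s_k$, the image of $F$ contains a ball of radius $\rho_k'$ about a point of $L_k\setminus K_{k-1}$. This ball meets $E_k$, which is impossible.

Hence there is $x_0\in\cB_{s_k+\delta_k}$ with $F(x_0)\notin L_k$. The map $\Theta=\Phi_k\circ F$ sends $\cB_{s_k+2\delta_k}$ into $\cB_{R_k}$, and $J\Theta=JF$. By \eqref{eq:net} there is $t\in T_k$ with $|\Theta(x_0)-t|<\rho_k/2$. Lemma \ref{lem:cover} with $s=s_k+\delta_k$ gives
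\[\Theta\big(B(x_0,\delta_k/2)\big)\supset B(\Theta(x_0),\rho_k)\supset B(t,\rho_k/2),\]
together with the bounds for $d\Theta$ on $B(x_0,\delta_k/2)\subset\cB_{r_k+1}$.
\end{proof}

\subsection{Tensor fields}

A \emph{holomorphic tensor field of degree $d$} on $\C^N$ is a holomorphic map
\[P\colon\C^N\to(\C^N)^{\otimes a}\otimes((\C^N)^*)^{\otimes b},\qquad a+b=d.\]
We write $A\cdot p$ for the natural action of $A\in\mathrm{GL}_N(\C)$ on a tensor $p$. The standard Hermitian norm satisfies $|A\cdot p|\le\max(\|A\|,\|A^{-1}\|)^d\,|p|$. The pullback under a locally biholomorphic map $F$ is $(F^*P)(x)=dF(x)^{-1}\cdot P(F(x))$. Thus $P$ is $\G$-invariant exactly if it is a constant tensor fixed by $H$.

\begin{theorem}\label{thm:tensor}
Let $P$ be a holomorphic tensor field on $\C^N$ which is not $\G$-invariant, and let $\beta$ be a positive continuous function on $\C^N$. Then there are a $\G$-tame set $E$ and compact sets $K_0=\emptyset,K_1,K_2,\dots$ such that $E$ meets the image of
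\begin{enumerate}[label=(\alph*)]
\item every locally biholomorphic map $F\colon\C^N\to\C^N$ for which $|F^*P|/\beta$ is bounded, and
\item every locally biholomorphic map $F\colon B(0,2^{1-m})\to\C^N$, $m\ge1$, with $|JF(0)|\ge1$, $F(0)\notin K_{m-1}$ and $|F^*P|\le\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
For every $M>0$ there is an unbounded set of points $y$ such that $|A\cdot P(y)|>M$ for some $A\in H$. Indeed, if $P$ is not constant, this follows from Liouville's theorem with $A=I$. If $P$ is constant, then it is moved by some complex one-parameter subgroup of $H$, and this orbit is unbounded by Liouville's theorem.

In Step 3 of stage $k$ we can therefore choose distinct points $y_t\notin L_k$ and matrices $A_t\in H$, indexed by $t\in T_k$, with
\begin{equation}\label{eq:large}
|A_t\cdot P(y_t)|>k\,C_k^d\max_{\cB_{r_k+1}}\beta.
\end{equation}
The points $(\Phi_k')^{-1}(t)$ lie outside the ball $L_k$. By Lemma \ref{lem:interpol} there is $S\in\G$ such that $\Phi_k=\Phi_k'\circ S$ satisfies \eqref{eq:free} and
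\[\Phi_k(y_t)=t,\qquad d\Phi_k(y_t)=A_t,\qquad t\in T_k.\]
Put $Y_k=\emptyset$.

Suppose that a map $F$ as in (a) or (b) omits $E$. In case (a) take $m$ with $|F^*P|\le m\beta$. Let $k\ge m$, $t$ and $x$ be given by Proposition \ref{prop:trap}. Then $F(x)=y_t$ and $d\Theta(x)=A_t\,dF(x)$, so
\[|A_t\cdot P(y_t)|=|d\Theta(x)\cdot(F^*P)(x)|\le C_k^d\,k\,\beta(x).\]
This contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $n\ge2$ the form $\omega$ is not fixed by $\mathrm{SL}_{2n}(\C)$. Apply Theorem \ref{thm:tensor} with $\G=\Aut_1(\C^{2n})$, $P=\omega$ and the constant $\beta=|\omega|$. Symplectic maps have Jacobian $1$. So by (b) we obtain a very tame set $E$ with
\begin{equation}\label{eq:decay}
w_{\C^{2n}\setminus E}(x)\le2^{1-m}\qquad\text{for }x\notin E\cup K_{m-1},\ m\ge1.
\end{equation}
In particular, the width of $\C^{2n}\setminus E$ lies in $(0,1]$.

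For $a\in\C^*$, the map $z\mapsto aF(z/a)$ is symplectic if $F$ is. Hence dilation by $a$ multiplies the width of a domain by $|a|$. Dilations also normalize $\G$ and preserve $\ell$, so $aE$ is very tame by Lemma \ref{lem:line}(a). Thus every width $c>0$ occurs. The remaining assertions follow because the width of the complement is invariant under $\Aut_{Sp}(\C^{2n})$, and is infinite for symplectically tame sets by Lemma \ref{lem:line}(b).
\end{proof}

\section{Symmetries of the class of tame sets: Proof of Theorem \ref{thm2}}

Let $\T$ be the class of symplectically tame, very tame or tame sets. In the first case let $\G=\Aut_{Sp}(\C^{2n})$, and in the other two let $\G=\Aut_1(\C^N)$. Then all $\G$-tame sets belong to $\T$.

The implication (ii)$\Rightarrow$(i) is easy. Complex conjugation and dilations normalize each of the three groups and preserve $\ell$, so they preserve $\T$ by Lemma \ref{lem:line}(a). A map $\Phi$ as in (ii) is the composition of a dilation with an element of the group which defines $\T$. Changing a map on a compact set changes the image of a discrete set in finitely many points only, and Corollary \ref{cor:finite} applies.

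Now assume that $E\in\T$ if and only if $\Psi(E)\in\T$.

\subsection{The complex structure}

Call $y\in\C^N$ a \emph{mixed point} if $d\Psi(y)$ is neither complex linear nor antilinear. Near such a point $\Psi$ fails to preserve polynomial hulls, in the following precise sense.

\begin{lemma}\label{lem:hull}
Let $y$ be a mixed point. For a dense set of linear forms $\lambda$, every neighborhood of $y$ contains a compact set $Q$ such that
\begin{enumerate}[label=(\alph*)]
\item $\lambda(Q)$ does not meet the ray $\lambda(y)+(-\infty,0]$, and
\item $|g(\Psi(y))|\le\max_{Q}|g\circ\Psi|$ for every entire function $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=d\Psi(y)$. Given $\lambda\ne0$, there are unique complex linear forms $\mu_1,\mu_2$ with
\[\lambda\circ A^{-1}=\operatorname{Re}\mu_2+i\operatorname{Im}\mu_1.\]
Linear dependence of $\mu_1$ and $\mu_2$ is a real algebraic condition on $\lambda$, and it implies that $A(\ker\lambda)$ is a complex hyperplane.

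Suppose that this condition holds for all $\lambda$. Then $A$ maps complex hyperplanes, and hence complex lines, to complex ones. So $A^{-1}(iAv)=c(v)v$ with $c(v)\in\C$ for all $v\neq0$. By additivity $c$ is constant, as $N\ge2$, and $c^2=-1$. Thus $A$ is complex linear or antilinear, a contradiction. So $\mu_1,\mu_2$ are independent for a dense set of $\lambda$.

For such $\lambda$ choose vectors $a_1,a_2$ with $\mu_j(a_j)=1$ and $\mu_1(a_2)=\mu_2(a_1)=0$. Put $\varphi(\zeta)=\zeta a_1+\zeta^2a_2$. Then
\[\lambda(A^{-1}\varphi(\zeta))=\operatorname{Re}\zeta^2+i\operatorname{Im}\zeta\notin(-\infty,0]\qquad\text{for }|\zeta|=1.\]
Let $Q=\Psi^{-1}(\{\Psi(y)+r\varphi(\zeta):|\zeta|=1\})$. As $r\to0^+$, the quotient $r^{-1}\big(\Psi^{-1}(\Psi(y)+r\varphi)-y\big)$ tends to $A^{-1}\varphi$ uniformly on the unit circle. This gives (a) for small $r>0$, and (b) is the maximum principle.
\end{proof}

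\begin{prop}\label{prop:mixed}
The set of mixed points is bounded.
\end{prop}

\begin{proof}
Suppose not. We run the construction of Section \ref{sub:construction}. We claim that Step 3 can be carried out so that for each $t\in T_k$ there are a point $y_t\notin K_k$ and a compact set $Q_t$ with
\begin{equation}\label{eq:Q}
\Phi_k(Q_t)\subset B(t,\rho_k/2),\qquad|g(\Psi(y_t))|\le\max_{Q_t}|g\circ\Psi|\ \text{ for all entire }g,
\end{equation}
the points $y_t$ being distinct.

Choose distinct mixed points $y_t\notin L_k$. By Lemma \ref{lem:interpol} there is $\Phi''\in\G$ which is $(\rho_k/8)$-close to $\Phi_k'$ on $L_k$, equals $\Phi_k'$ on $E\cap L_k$, and satisfies $\Phi''(y_t)=t$. For each $t$ choose a shear pair $(\lambda_t,v_t)$ such that Lemma \ref{lem:hull} applies to $y_t$ and $\lambda_t$, and
\[\lambda_t(y_t)\notin\lambda_t\big(L_k\cup\{y_s:s\ne t\}\big).\]
The set on the right has connected complement. So it is avoided by a proper arc $\Gamma_t$ from $\lambda_t(y_t)$ to infinity which starts with a segment in the negative real direction. Take the sets $Q_t$ from Lemma \ref{lem:hull} so close to $y_t$ that $\Phi''(Q_t)\subset B(t,\rho_k/4)$ and
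\[\Gamma_t\cap\lambda_t(X)=\emptyset\quad\text{for all }t,\qquad\text{where }X=L_k\cup\bigcup_{s\in T_k}Q_s.\]
Then $\lambda_t(y_t)$ lies in the unbounded component of $\C\setminus\lambda_t(X)$.

Choose $\tau_t\in\C$ so large that $y_t'=y_t+\tau_tv_t$ satisfies $|\Phi''(y_t')|>R_k$ and $\lambda_s(y_t')\ne\lambda_s(y_s)$ for all $s\ne t$. By (R) there are shears along $(\lambda_t,v_t)$ which map $y_t$ to $y_t'$, fix $E\cap L_k$ and all $y_s,y_s'$ with $s\neq t$, and are arbitrarily close to the identity on a fixed neighborhood of $X$. Let $S$ be the composition of these shears over all $t$. If the approximation is close enough, then $\Phi_k=\Phi''\circ S$ satisfies \eqref{eq:free} and \eqref{eq:Q}. Also $|\Phi_k(y_t)|>R_k$, so $y_t\notin K_k$. This proves the claim.

Put $Y_k=\{y_t:t\in T_k\}$, and from now on write $y_{k,t}$ and $Q_{k,t}$. The resulting set $E$ is $\G$-tame, and the $y_{k,t}$ are distinct points of $E$. By assumption $\Psi(E)\in\T$. So the group which defines $\T$ contains a map $\Lambda$ with $\Lambda(\Psi(E))=\N e_1$. Let $g$ be its first component. By \eqref{eq:Q} there are points $q_{k,t}\in Q_{k,t}$ with
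\[|g(\Psi(q_{k,t}))|\ge|g(\Psi(y_{k,t}))|.\]
Let $E'$ be the union of $E$ and all the $q_{k,t}$. Then $g\circ\Psi$ maps only finitely many points of $E'$ into any bounded set. So $\Lambda(\Psi(E'))$ is discrete, and it is $\G$-tame by Corollary \ref{cor:finite}. Hence $\Psi(E')\in\T$, and therefore $E'\in\T$.

By Lemma \ref{lem:line}(b), some locally biholomorphic map $F\colon\C^N\to\C^N$ omits $E'$. Proposition \ref{prop:trap} gives $k$ and $t$ such that the image of $\Phi_k\circ F$ contains $B(t,\rho_k/2)$. By \eqref{eq:Q} the image of $F$ then contains $q_{k,t}\in E'$, a contradiction.
\end{proof}

The exterior of a ball is connected, and an invertible map cannot be both complex linear and antilinear. So after replacing $\Psi$ by $\overline\Psi$ if necessary, $\Psi$ is holomorphic outside a ball. The same is then true of $\Psi^{-1}$. By Hartogs' theorem both maps extend from the exterior of a ball to entire maps, and these are inverse to each other by the identity theorem. Thus $\Psi$ agrees outside a compact set with some $\Phi\in\Aut(\C^N)$. By Corollary \ref{cor:finite}, $\Phi$ preserves $\T$. This finishes the proof for the class of tame sets.

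\subsection{The form}

In the remaining two cases $\T$ is the class of $\G$-tame sets. Let $\sigma=\omega$ in the symplectic case and $\sigma=dz_1\wedge\dots\wedge dz_N$ otherwise. The $\G$-invariant forms of the same degree as $\sigma$ are its constant multiples.

Suppose that $P=\Phi^*\sigma$ is not one of them. By Theorem \ref{thm:tensor}(a) with $\beta=1$, there is a $\G$-tame set $E$ which meets the image of every locally biholomorphic entire map $F$ with $F^*P=\sigma$. Since $\Phi(E)$ is $\G$-tame, Lemma \ref{lem:line}(b) gives a map $G$ which omits $\Phi(E)$ and satisfies $G^*\sigma=\sigma$. But then $F=\Phi^{-1}\circ G$ omits $E$ and satisfies $F^*P=\sigma$. This contradiction completes the proof of Theorem \ref{thm2}. \qed

\section{Examples}

We first list some sets covered by Theorem \ref{thm3}. The growth condition in (b) is the one under which Winkelmann \cite{W1} proved ordinary tameness, and the reduction to a generic projection is his.

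\begin{cor}
An infinite discrete set $E\subset\C^{2n}$ is symplectically tame in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item The closure of $E$ in $\mathbb P^{2n}$ omits a point at infinity. This holds if $E$ lies in an algebraic hypersurface.
\item $\sum_{e\in E\setminus\{0\}}|e|^{2-4n}<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), condition \eqref{eq:proper} holds for the omitted direction. In case (b), let $v$ be a random unit vector and $|e|\ge R$. The probability that $\operatorname{dist}(e,\C v)\le R$ equals $(R/|e|)^{4n-2}$. By the Borel--Cantelli lemma, \eqref{eq:proper} holds for almost every $v$.
\end{proof}

Next we show that Moser's stability theorem fails for holomorphic symplectic forms on $\C^{2n}$, even if the volume form is kept fixed.

\begin{cor}\label{cor:exotic}
Let $n\ge2$. There is an injective holomorphic map $\C^{2n}\to\C^{2n}$ with Jacobian $1$ whose image has width $1$. Furthermore, there is a holomorphic family $\Omega_t$, $t\in\C$, of holomorphic symplectic forms on $\C^{2n}$ such that
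\begin{enumerate}[label=(\alph*)]
\item $\Omega_0=\omega$, and $\Omega_t^n=\omega^n$ for all $t$,
\item $(\C^{2n},\Omega_t)$ has width $1/|t|$, so forms with different $|t|$ are not isomorphic,
\item for $t\ne0$, no nonzero $\C$-complete holomorphic vector field preserves $\Omega_t$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $E$ be a very tame set satisfying \eqref{eq:decay}. By Lemma \ref{lem:line}(b) it is omitted by an injective map $G$ with $JG\equiv1$. On $D=G(\C^{2n})$ we have $0<w_D\le w_{\C^{2n}\setminus E}$. So $D$ has finite width, and the sets $\{w_D\ge c\}$, $c>0$, are bounded in $\C^{2n}$. After conjugating $G$ by a dilation, translating, and precomposing with a matrix in $\mathrm{SL}_{2n}(\C)$, we may assume that $D$ has width $1$, $G(0)=0$ and $dG(0)=I$.

Put $G_t(z)=G(tz)/t$, $G_0=\id$, and $\Omega_t=G_t^*\omega$. Then (a) holds. For $t\ne0$ the manifold $(\C^{2n},\Omega_t)$ is isomorphic to $(t^{-1}D,\omega)$, which gives (b). The flow of a complete symplectic vector field on $D$ preserves $w_D$. Its orbits are therefore bounded entire curves in $\C^{2n}$, hence constant. This proves (c).
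\end{proof}

So the forms $\Omega_t$, $t\neq0$, fail the symplectic density property as badly as possible, although their volume form is the standard one, which has the volume density property \cite{A}.

Theorem \ref{thm:tensor} applies to other geometric structures as well.

\begin{Exa}
Let $\alpha$ be the standard contact form on $\C^{2n+1}$. If $F^*\alpha=h\alpha$ with $h$ nowhere zero, then $JF=h^{n+1}$. So $F$ preserves the nonconstant tensor field $P=\alpha^{\otimes(n+1)}\otimes(\partial_1\wedge\dots\wedge\partial_{2n+1})$. Taking $\beta=1+|P|$, we obtain a very tame set which meets the image of every such entire map $F$.
\end{Exa}

The proof of Theorem \ref{thm2} uses the differentiability of $\Psi$ to produce the sets $Q$ of Lemma \ref{lem:hull}. We do not know whether it is needed.

\begin{question}
Does Theorem \ref{thm2} hold for homeomorphisms $\Psi$?
\end{question}

\end{document}
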